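# Positive normalized solutions with nonlinear point defects: uniform classification and sharp multiplicity criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of prescribed mass of the Schrödinger equation on a metric graph, with a nonlinearity of power $p$ concentrated on a set $V_0$ of vertices. We strengthen the main theorems of He, Ji and Tao.

For $p>4$, a single mass threshold works for all graphs with edge lengths at least one and all finite subsets of $V_0$. Below it we classify all high-frequency solutions. On grids of dimension at least two, and for $p\ge6$ on noncompact graphs without a spectral gap, we classify all solutions, even when $V_0$ is infinite.

For every $p>2$ we characterize when all large masses carry infinitely many solutions escaping to infinity. At the critical power $p=4$, this gives infinitely many solutions for every large mass on every $\mathbb Z^n$-periodic graph, $n\ge2$, with any infinite defect set.

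For finite $V_0$ and $p\neq4$, we characterize when the count $2^{\#V_0}-1$ is exact.

## 1. Introduction

### 1.1 The problem

Let $\mathcal G=(V,E)$ be a connected, locally finite metric graph without loops, whose edge lengths $\ell_e$ are bounded below by a positive constant. Half-lines and parallel edges are allowed. Write $d_v$ for the degree of $v$. Fix $p>2$ and a nonempty set $V_0\subset V$ of *defects*. A *solution* is a pair $(u,\lambda)\in H^1(\mathcal G)\times\mathbb R$ such that

$$u>0,\qquad u''=\lambda u\ \text{ on every edge},\qquad \sum_{e\succ v}u_e'(v)=-\mathbf 1_{V_0}(v)\,u(v)^{p-1}\quad(v\in V).\tag{1.1}$$

The sum is over the edges at $v$, and derivatives point away from $v$. The *mass* of $u$ is $\|u\|_2^2$. Put
$$\alpha=\frac1{p-2},\qquad \beta=2\alpha-1=\frac{4-p}{p-2}.$$
The scaling $u\mapsto s^\alpha u(s\,\cdot)$ divides lengths by $s$, multiplies $\lambda$ by $s^2$, and multiplies the mass by $s^\beta$. **We therefore assume throughout that $\ell_e\ge1$ for all $e$.**

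The energy and the Hessian are
$$\mathcal E(u)=\tfrac12\|u'\|_2^2-\tfrac1p\sum_{V_0}u(v)^p,\qquad Q_u[h,h]=\|h'\|_2^2+\lambda\|h\|_2^2-(p-1)\sum_{V_0}u(v)^{p-2}h(v)^2 .$$
Let $m(u)$ be the Morse index of $Q_u$ on $H^1(\mathcal G)$, and let $\hat m(u)$ be its index on $\{h:(u,h)_2=0\}$. Two solutions are *equivalent* if a metric graph automorphism preserving $V_0$ maps one to the other.

Let $H$ be the Kirchhoff Laplacian and $\lambda_0=\inf\sigma(H)\geq0$. For $\lambda>-\lambda_0$, let $G_\lambda(x,y)$ be the kernel of $(H+\lambda)^{-1}$. It is symmetric and positive. Finally, $\mathcal G^n$ is the unit grid with vertex set $\mathbb Z^n$.

### 1.2 Previous results

Boni, Dovetta and Serra [BDS] studied ground states for $2<p<4$. The best multiplicity results we know of are due to He, Ji and Tao [HJT].

1. **Main theorem** [HJT, Theorem 1.1]. Let $p\ne4$ and let $W\subset V_0$ be finite and nonempty. There are $2^{\#W}-1$ solutions of mass $\mu$ for $\mu<\mu_W$ if $p>4$, and for $\mu>\mu_W$ if $p<4$. The threshold depends on $\#W$ and on the degrees in $W$.
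2. **Exact count** [HJT, Proposition 1.2]. The count is exact for $W=V_0$ if $V_0$ is finite, $\mathcal G$ is noncompact, $\lambda_0=0$, and, when $p<4$, balls of radius $r$ about a fixed point have volume $O(r^{4/p})$.
3. **Infinitely many solutions** [HJT, Theorems 1.4 and 1.5]. Suppose that infinitely many defects have degree at most some $D$. Then there are infinitely many inequivalent solutions for every mass if $p>4$, and for every large mass if $p<4$.
4. **Critical power** [HJT, Theorem 1.7]. Let $p=4$ and let $\mathcal G$ be simple. Suppose that infinitely many defects have degree $q\ge3$, have only neighbours of degree at least $3$, and have their bounded edges of uniformly bounded length. Then there are infinitely many inequivalent solutions for masses in certain intervals $(kq^2/2-\eta_{q,k},\,kq^2/2)$, $k\ge2$. These intervals are not shown to cover a half-line. All masses are reached on one specially constructed tree [HJT, Proposition C.1].

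### 1.3 New results

Let $\mathcal S$ be the family of finite nonempty subsets of $V_0$. For $S\in\mathcal S$ put
$$\omega(S)=\sum_{v\in S}d_v^{\,p/(p-2)},\qquad D(S)=\max_{v\in S}d_v,\qquad T(S)=T_0+\alpha\log D(S).$$
The constant $T_0$ is fixed in Section 3 and depends **only on $p$**. The *peak set* of a solution with $\lambda>0$ is
$$P(u)=\{v\in V_0:\ (p-1)u(v)^{p-2}>\sqrt\lambda\,d_v\}.$$

**Theorem A (uniform existence and classification).** Let $p\ne4$.

(i) Let $S\in\mathcal S$. Suppose that $0<\mu\le\frac14\omega(S)T(S)^\beta$ if $p>4$, and that $\mu\ge\omega(S)T(S)^\beta$ if $p<4$. Then there is exactly one solution $u_{\mu,S}$ with mass $\mu$, peak set $S$ and $\lambda\ge T(S)^2$. It satisfies $\frac14\omega(S)\lambda^{\beta/2}\le\mu\le\omega(S)\lambda^{\beta/2}$ and $m=\#S$. Moreover,
$$\mathcal E>0,\ \ \hat m=\#S\quad\text{if }p>4,\qquad\qquad \mathcal E<0,\ \ \hat m=\#S-1\quad\text{if }p<4 .$$

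(ii) Let $p>4$. There is $\mu_*>0$, depending only on $p$, such that for $0<\mu\le\mu_*$ the solution $u_{\mu,S}$ exists for **every** $S\in\mathcal S$. These are all the solutions of mass $\mu$ with $\lambda\ge T_0^2$.

(iii) Let $p>4$ and $0<\mu\le\mu_*$. Suppose either that $\mathcal G=\mathcal G^n$ with $n\ge2$, or that $p\ge6$ and $\mathcal G$ is noncompact with $\lambda_0=0$. Then, for arbitrary $V_0$, the map $u\mapsto P(u)$ is a bijection from the set of **all** solutions of mass $\mu$ onto $\mathcal S$.

The exponent $6$ is sharp. For $4<p<6$, $\mathcal G=\mathcal G^1$ and $V_0=\mathbb Z$, there are additional solutions of arbitrarily small mass.

Part (i) contains result 1. For $p>4$, part (ii) removes all dependence on $W$ from its threshold. For $p<4$, Proposition 2(a) below shows that the threshold in (i) is optimal among solutions with $\lambda\ge T_0^2$, up to a factor $C(1+\log D(S))^\beta$.

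An *escaping sequence of mass $\mu$* is a sequence of solutions $(u_n,\lambda_n)$ of mass $\mu$ with $\inf_n\lambda_n>0$ and $u_n\to0$ pointwise. For $t>0$ and $v,w\in V$, define
$$R_t(v,w)=t\,G_{t^2}(v,w)-\frac{\delta_{vw}}{d_v}.$$
This compares the Green function with that of a disjoint union of infinite stars. Consider the following condition.

**Condition $(\mathrm D_p)$.**

- If $p>4$: $V_0$ is infinite.
- If $p=4$: for some $t,c>0$, we have $|R_t(v,w)|\ge c$ for infinitely many $(v,w)\in V_0\times V_0$, with $v=w$ allowed.
- If $p<4$: for some $D$, infinitely many defects have degree at most $D$.

**Theorem B (sharp criterion for every power).** For every $p>2$, the following are equivalent.

(a) Condition $(\mathrm D_p)$ holds.

(b) There is $\mu_0\ge0$ such that every mass $\mu>\mu_0$ carries an escaping sequence of pairwise inequivalent solutions.

(c) Some mass $\mu$ carries an escaping sequence, where for $p=4$ we require $2\mu\notin\mathbb N$.

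If $p>4$, one can take $\mu_0=0$ in (b).

For $p>4$ this removes the degree hypothesis from result 3. For $p<4$, the new information is that this hypothesis is necessary for escaping sequences. We do not claim that the solution set is finite when $(\mathrm D_p)$ fails.

The main case is $p=4$, where the criterion is easy to check. Call $\mathcal G$ *$\mathbb Z^n$-periodic* if $\mathbb Z^n$ acts on it freely by automorphisms with compact quotient.

**Corollary C.** Let $p=4$. In each of the following cases, **every sufficiently large mass** carries infinitely many pairwise inequivalent solutions.

(i) $\mathcal G$ is $\mathbb Z^n$-periodic, $n\ge1$, and $V_0$ is invariant under the action.

(ii) $\mathcal G$ is $\mathbb Z^n$-periodic, $n\ge2$, and $V_0$ is any infinite set.

(iii) The hypotheses of result 4 hold.

The last theorem replaces the hypotheses of result 2 by a necessary and sufficient condition.

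**Theorem D (exact count).** Let $p\ne4$ and let $V_0$ be finite. Fix $o\in V_0$ and put
$$M(\lambda)=\|G_\lambda(\cdot,o)\|_2^2\;G_\lambda(o,o)^{-2(p-1)/(p-2)} .$$

- If $p>4$, all sufficiently small masses carry exactly $2^{\#V_0}-1$ solutions if and only if $\liminf_{\lambda\downarrow-\lambda_0}M(\lambda)>0$.
- If $p<4$, all sufficiently large masses carry exactly $2^{\#V_0}-1$ solutions if and only if $\limsup_{\lambda\downarrow-\lambda_0}M(\lambda)<\infty$.

**Methods and credit.** The reduction to a vertex equation, its limiting profiles and the index computation come from [HJT]. A frequency threshold independent of $\#S$ appears in the proof of their Theorem 1.5, for $p>4$ and peaks of one fixed degree. Coding solutions by their excited sites is the anticontinuum-limit idea of [MA] and [ABK]. Gluing of normalized bumps was studied in [AW].

Our additional ingredients are the logarithmic dependence of $T(S)$ on the degree, an a priori localization valid for infinite $V_0$, and a strict subadditivity inequality at $p=4$. This inequality and analyticity of the Green function replace the explicit expansions of [HJT].

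Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $p$.

## 2. The vertex equation

Let $X=\ell^2(V,d)$, with inner product $\langle f,g\rangle=\sum_v d_vf(v)g(v)$ and norm $\|\cdot\|$. Note that $\|f\|_\infty\le\|f\|$. A dot denotes $\partial_t$.

For $t>0$, let $U_tf$ be the function with vertex values $f$ that solves $y''=t^2y$ on edges and decays on half-lines. Put $b_t(h)=\|h'\|_2^2+t^2\|h\|_2^2$ and
$$(K_tf)(v)=\frac1{d_v}\sum_{e=vw}\big[\operatorname{csch}(t\ell_e)f(w)-(\coth(t\ell_e)-1)f(v)\big],\qquad A_t=I-K_t ,$$
where the sum is over the bounded edges at $v$.

We use the following elementary facts from [HJT, Section 2], obtained by integrating edge by edge. One has $\|h|_V\|\le C\|h\|_{H^1}$. The map $t\mapsto U_t\in\mathcal L(X,H^1)$ is $C^1$, the operator $A_t$ is bounded and self-adjoint, and

$$\sum_{e\succ v}(U_tf)'_e(v)=-t\,d_v(A_tf)(v),\qquad \|U_tf\|_2^2=\frac1{2t}\langle(A_t+t\dot A_t)f,f\rangle,\tag{2.1}$$

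$$b_t(h)=t\langle A_tg,g\rangle+b_t(h-U_tg)\qquad(h\in H^1,\ g=h|_V).\tag{2.2}$$

In $\langle A_tf,f\rangle$, a half-line at $v$ contributes $|f(v)|^2$, and a bounded edge $e=vw$ contributes
$$\tfrac12\tanh(t\ell_e/2)\,|f(v)+f(w)|^2+\tfrac12\coth(t\ell_e/2)\,|f(v)-f(w)|^2.\tag{2.3}$$

For $t\ge2$, the coefficients of $K_t$ and their first two derivatives are bounded by $C\ell_e^2e^{-t\ell_e}\le Ce^{-t}$. By Cauchy–Schwarz, there is therefore an absolute constant $C_1$ such that
$$\operatorname{csch}t\le\varepsilon(t),\qquad \|\partial_t^jK_t\|\le\varepsilon(t):=C_1e^{-t}\qquad(t\ge2,\ j=0,1,2).\tag{2.4}$$
These operator bounds hold both on $X$ and on $\ell^\infty(V)$.

Define
$$\psi_v(s)=s-\mathbf 1_{V_0}(v)\,|s|^{p-2}s/d_v,\qquad F_t(f)(v)=\psi_v(f(v))-(K_tf)(v).$$
Since $X\subset\ell^\infty$, the map $(t,f)\mapsto F_t(f)\in X$ is $C^1$. By (2.1), solutions with $\lambda=t^2$ are exactly the functions $u=t^\alpha U_tf$ with $f>0$ and $F_t(f)=0$. For these,
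$$\|u\|_2^2=\tfrac12t^\beta\langle(A_t+t\dot A_t)f,f\rangle,\qquad P(u)=\{v:\psi_v'(f(v))<0\}.\tag{2.5}$$

**Lemma 1.** Every solution satisfies $\lambda\ge-\lambda_0$, and
$$\|u'\|_2^2+\lambda\|u\|_2^2=\sum_{V_0}u(v)^p,\qquad \|u|_V\|^2\le C(1+\lambda^2)\|u\|_2^2.\tag{2.6}$$

*Proof.* Test (1.1) with $\varphi^2/u$, where $\varphi\in H^1$ has compact support. Since $u'(\varphi^2/u)'\le(\varphi')^2$, we get $\|\varphi'\|_2^2+\lambda\|\varphi\|_2^2\ge0$. By density, $\lambda\ge-\lambda_0$.

Testing with $u$ gives the identity. For the inequality, cut the edges into intervals with lengths in $[1,2]$. On each interval, $\int(u')^2\le C\int(u^2+(u'')^2)$. Sum these estimates and use $\|u|_V\|\le C\|u\|_{H^1}$. ∎

## 3. Branches with uniform constants

Let $\psi(s)=s-|s|^{p-2}s$ and $\kappa=\frac12\min\{1,p-2\}$. Choose $\delta\in(0,\frac14]$ so that $\psi'\ge\kappa$ on $[-\delta,\delta]$ and $\psi'\le-\kappa$ on $[1-\delta,1+\delta]$. Then choose $\eta\in(0,\kappa\delta/2]$ so that $|\psi(s)|>\eta$ for all $s\ge0$ outside these two intervals.

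For $S\in\mathcal S\cup\{\varnothing\}$, put
$$\phi_S(v)=d_v^\alpha\mathbf 1_S(v),\qquad B_S=\{f\in X:\|f-\phi_S\|_\infty\le\delta\}.$$
Then $\|\phi_S\|^2=\omega(S)$ and $\psi_v(\phi_S(v))=0$. For $v\in V_0$ we have $\psi_v(s)=d_v^\alpha\psi(d_v^{-\alpha}s)$. Since $d_v\ge1$, this gives two facts with constants independent of the degree.

- **(M)** On the interval $|s-\phi_S(v)|\le\delta$, we have $\psi_v'\le-\kappa$ if $v\in S$, and $\psi_v'\ge\kappa$ if $v\notin S$.
- **(Z)** If $s\ge0$ and $|\psi_v(s)|\le\eta$, then $s$ lies within $|\psi_v(s)|/\kappa\le\delta/2$ of a nonnegative zero of $\psi_v$. These zeros are $0$ and, when $v\in V_0$, also $d_v^\alpha$.

**Proposition 2.** Let $p>2$ and $c_0=\frac14(p-1)^{-2\alpha}$. If $T_0=T_0(p)$ is large enough, the following hold.

(a) If $(u,t^2)$ is a solution with $t\ge T_0$, then $P(u)\in\mathcal S$ and $\|u\|_2^2\ge c_0\,\omega(P(u))\,t^\beta$.

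(b) For $S\in\mathcal S$ and $t\ge T(S)$, there is exactly one solution $u_S(t)=t^\alpha U_tf_S(t)$ with $\lambda=t^2$ and peak set $S$. The map $f_S$ is $C^1$, and
$$\|f_S-\phi_S\|_\infty\le\delta/2,\qquad\|f_S-\phi_S\|+\|\dot f_S\|\le Ce^{-t}\omega(S)^{1/2},\tag{3.1}$$
$$\|f-f_S(t)\|\le(2/\kappa)\,\|F_t(f)\|\qquad\text{for all }f\in B_S.\tag{3.2}$$

(c) If $v$ has combinatorial distance $k\ge2$ from $S$, then $u_S(t)(v)\le C2^{-k}$.

(d) The mass $\mu_S(t)=\|u_S(t)\|_2^2$ satisfies
$$\mu_S(t)=\tfrac12\omega(S)t^\beta(1+r_S(t)),\qquad|r_S|+|\dot r_S|\le Cte^{-t}\le\tfrac12.\tag{3.3}$$
Also $m(u_S(t))=\#S$. If $p\ne4$, then $\dot\mu_S$ has the sign of $\beta$, and $\mathcal E$ and $\hat m$ are as in Theorem A(i).

*Proof.* Take $T_0\ge2$ so large that, for $t\ge T_0$, the number $\varepsilon=\varepsilon(t)$ satisfies
$$2\varepsilon\le\eta,\qquad(p-1)(1-\varepsilon)>1,\qquad(1+\varepsilon)^\alpha\le2,\qquad(1+t)\varepsilon\le\tfrac12 .$$
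In particular $\varepsilon\le\kappa/2$. The definition of $T(S)$ gives
$$2D(S)^\alpha\,\varepsilon(t)\le\eta\qquad\text{for }t\ge T(S).\tag{3.4}$$

**(a)** Write $u=t^\alpha U_tf$. Since $f\in X$, the set $P(u)$ is finite and $f$ attains its maximum at some vertex $v$. There $|\psi_v(f(v))|\le\varepsilon f(v)$, that is,
$$\big|1-\mathbf 1_{V_0}(v)f(v)^{p-2}/d_v\big|\le\varepsilon .$$
Hence $v\in P(u)$, and
$$\|f\|_\infty\le2D(P(u))^\alpha.\tag{3.5}$$
By (2.4) and (2.5), $\|u\|_2^2\ge\frac14t^\beta\|f\|^2$. On $P(u)$ we have $f(v)^2>(d_v/(p-1))^{2\alpha}$. This proves (a).

**(b) Existence.** By (M), the restriction of $\psi_v$ to $|s-\phi_S(v)|\le\delta$ has a $\kappa^{-1}$-Lipschitz inverse $\chi_v$, defined at least on $[-\eta,\eta]$. If $f\in B_S$, then $\|f\|_\infty\le2D(S)^\alpha$, so $\|K_tf\|_\infty\le\eta$ by (3.4). Thus
$$\Phi(f)(v)=\chi_v\big((K_tf)(v)\big)$$
is well defined, and pointwise
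$$|\Phi(f)-\phi_S|\le|K_tf|/\kappa\le\delta/2.\tag{3.6}$$
So $\Phi$ maps the closed set $B_S$ into itself, with Lipschitz constant $\varepsilon/\kappa\le\frac12$ in $X$. Its fixed point $f_S(t)$ is a zero of $F_t$. By (M),
$$\|F_t(f)-F_t(g)\|\ge(\kappa-\varepsilon)\|f-g\|\qquad(f,g\in B_S),$$
which gives (3.2).

**Positivity.** Suppose $f=f_S(t)$ has a negative minimum $-a$ at $v$. Then $v\notin S$, so $\psi_v(f(v))\le-\kappa a$. But $(K_tf)(v)\ge-\varepsilon a$, a contradiction. Thus $f\ge0$.

If $f(v)=0$, then $(K_tf)(v)=0$, so $f$ vanishes at every neighbour of $v$. Connectedness then gives $f\equiv0$, which is false on $S$. Hence $f>0$, and the peak set is $S$ by (M).

**Uniqueness.** Let $t^\alpha U_tf$ be any solution with peak set $S$ and $t\ge T(S)$. By (3.5) and (3.4), $|\psi_v(f(v))|=|(K_tf)(v)|\le\eta$ for every $v$. By (Z), $f(v)$ is within $\delta/2$ of a nonnegative zero of $\psi_v$. By (M) and (2.5), that zero is $d_v^\alpha$ exactly when $v\in S$. Thus $f\in B_S$, and (3.2) gives $f=f_S(t)$.

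**Estimates.** From (3.6), $\|f_S-\phi_S\|\le(\varepsilon/\kappa)\|f_S\|$. In particular $\|f_S\|\le2\omega(S)^{1/2}$. The linearization
$$L=\operatorname{diag}\big(\psi_v'(f_S(v))\big)-K_t$$
is invertible, with $\|L^{-1}\|\le2/\kappa$. Since $f_S$ is an interior point of $B_S$, the implicit function theorem and uniqueness show that $f_S$ is $C^1$. Its derivative is $\dot f_S=L^{-1}\dot K_tf_S$. This proves (3.1).

**(c)** For $v\notin S$ we have
$$\kappa f_S(v)\le(K_tf_S)(v)\le\varepsilon\max_{w\sim v}f_S(w).$$
By induction, $f_S(v)\le2D(S)^\alpha(\varepsilon/\kappa)^k$ at distance at least $k$ from $S$. Two of the $k$ factors absorb $2D(S)^\alpha$ and $t^\alpha$, by (3.4) and $t^\alpha\varepsilon(t)\le C$. Each remaining factor is at most $\frac12$.

**(d)** Formula (2.5) gives
$$1+r_S=\omega(S)^{-1}\langle(I-K_t-t\dot K_t)f_S,f_S\rangle .$$
So (2.4) and (3.1) give $|r_S|+|\dot r_S|\le Cte^{-t}$. Also $\sum_{V_0}u_S(v)^p=t^{2+\beta}\langle A_tf_S,f_S\rangle$. Together with (2.6), these yield
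$$\dot\mu_S=\tfrac12\omega(S)t^{\beta-1}\big(\beta+O(t^2e^{-t})\big),\qquad\mathcal E(u_S)=\omega(S)t^{2+\beta}\Big(\frac14-\frac1p+O(te^{-t})\Big).$$
The implied constants depend only on $p$. Enlarging $T_0$ gives (3.3) and the asserted signs.

Put $u=u_S(t)$. By (2.2),
$$Q_u[h,h]=t\langle Lg,g\rangle+b_t(h-U_tg),\qquad g=h|_V .$$
By (M), this form is negative definite on $\{U_tg:\operatorname{supp}g\subset S\}$ and nonnegative on $\{h:h|_S=0\}$. Hence $m(u)=\#S$.

For $\hat m$ we use the classical slope argument (cf. [GSS]). Differentiating the equation gives $Q_u[\dot u,h]=-2t(u,h)_2$. If $\dot\mu_S\ne0$, then
$$H^1=\{h:(u,h)_2=0\}\oplus\mathbb R\dot u$$
is a $Q_u$-orthogonal decomposition, and $Q_u[\dot u,\dot u]=-t\dot\mu_S$. Thus $\hat m=m$ if $\dot\mu_S<0$, and $\hat m=m-1$ if $\dot\mu_S>0$. ∎

## 4. Proof of Theorem A

**(i)** By Proposition 2(d), $\mu_S$ is strictly monotone on $[T(S),\infty)$ and lies between $\frac14\omega(S)t^\beta$ and $\frac34\omega(S)t^\beta$. It therefore takes each stated value exactly once. The remaining assertions are in Proposition 2(b),(d).

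**(ii)** Here $\beta<0$ and $D(S)\le\omega(S)$. Hence
$$\omega(S)T(S)^\beta\ge\theta(\omega(S)),\qquad\theta(x):=x\,(T_0+\alpha\log x)^\beta.\tag{4.1}$$
The function $\theta$ is positive and continuous on $[1,\infty)$, and it tends to infinity. Take $0<\mu_*\le c_0\inf\theta$. Since $c_0\le\frac14$, part (i) applies to every $S$ when $\mu\le\mu_*$.

Conversely, let $(u,t^2)$ have mass $\mu\le\mu_*$ and $t\ge T_0$. Put $S=P(u)$. By Proposition 2(a),
$$c_0\,\omega(S)t^\beta\le\mu\le c_0\,\omega(S)T(S)^\beta .$$
Thus $t\ge T(S)$, and $u=u_{\mu,S}$.

**(iii)** In both cases $\lambda_0=0$. By Lemma 1, it suffices to exclude solutions with $0\le\lambda\le T_0^2$ and small mass $\mu$. Put $a=\|u'\|_2^2$, which is positive because $\mathcal G$ is noncompact. By (2.6),
$$a\le\sum_Vu(v)^p,\qquad\sum_Vu(v)^2\le C\mu .$$

Suppose $p\ge6$. Integrating $(u^2)'$ along a ray gives $\|u\|_\infty^4\le4\mu a$. Therefore
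$$a\le\|u\|_\infty^4\sum_Vu(v)^{p-4}\le C\mu^{(p-2)/2}a.\tag{4.2}$$

On $\mathcal G^n$ with $n\ge2$, we use instead the discrete Ladyzhenskaya inequality (cf. [W]):
$$\sum_Vg(v)^4\le4\sum_Vg(v)^2\sum_{e=vw}|g(v)-g(w)|^2 .$$
To prove it for $n=2$, bound $g(i,j)^2$ by the total variation of $g^2$ along its row, and also by the total variation along its column. Multiply the two bounds, sum over $(i,j)$, and apply Cauchy–Schwarz. For $n>2$, sum over parallel planes.

Since $|u(v)-u(w)|^2\le\int_e(u')^2$, we get $\sum_Vu(v)^4\le C\mu a$. So again $a\le C\mu^{(p-2)/2}a$. In both cases $\mu\ge c(p)$, and we decrease $\mu_*$ below this constant.

*Sharpness.* Let $\mathcal G=\mathcal G^1$ and $V_0=\mathbb Z$. Put
$$q_t=\inf\Big\{b_t(h):\ \sum_{k\in\mathbb Z}|h(k)|^p=1\Big\}>0 .$$
A minimizing sequence is bounded in $\ell^2(\mathbb Z)$, so its $\ell^\infty$ norms are bounded below. After integer translations it has a weak limit $h$ with $\sigma=\sum|h(k)|^p\in(0,1]$. The Brezis–Lieb lemma gives $1\ge\sigma^{2/p}+(1-\sigma)^{2/p}$. Hence $\sigma=1$, and $h$ is a minimizer.

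Then $u=q_t^\alpha|h|$ is a solution with $\lambda=t^2$ and $t^2\|u\|_2^2\le q_t^{p/(p-2)}$. Testing with a multiple of $e^{-t|x|}$ gives $q_t\le Ct^{1+2/p}$. Thus
$$\|u\|_2^2\le Ct^{(6-p)/(p-2)} .$$
For $p<6$, both the mass and $\lambda$ tend to zero as $t\to0$. These solutions are not among the $u_{\mu,S}$. ∎

## 5. Theorem B for $p\ne4$

Write $S_n\to\infty$ if each vertex belongs to only finitely many $S_n$. The following observation holds for every $p>2$.

**(E)** *If $S_n\to\infty$, $t_n\ge T(S_n)$ and $\mu_{S_n}(t_n)=\mu$, then $u_{S_n}(t_n)$ is an escaping sequence. Its terms are pairwise inequivalent if the $S_n$ have distinct cardinalities, or distinct diameters.*

Indeed, Proposition 2(c) gives convergence to zero at each vertex. On each edge, a solution with $\lambda>0$ is bounded by its largest endpoint value. Finally, automorphisms preserving $V_0$ carry peak sets to peak sets.

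The implication (b)⇒(c) is trivial for every $p$.

**(a)⇒(b).** Let $p>4$ and $\mu>0$. Choose $S_n\to\infty$ with $\#S_n=n$. Since $\omega(S_n)\ge n$, (4.1) shows that $u_{\mu,S_n}$ exists for all large $n$. Apply (E).

If $p<4$, choose two-point sets $S_n\to\infty$ with degrees at most $D$ and increasing diameters. Theorem A(i) applies to all of them once
$$\mu\ge2D^{p/(p-2)}(T_0+\alpha\log D)^\beta .$$
Apply (E) again.

**(c)⇒(a).** Suppose that $(\mathrm D_p)$ fails and that $(u_n,\lambda_n)$ is an escaping sequence of mass $\mu$. We show that $\sum_{V_0}u_n(v)^p\to0$. This contradicts the bound $\lambda_n\mu\le\sum_{V_0}u_n(v)^p$ from (2.6).

If $p>4$, then $V_0$ is finite and the claim is immediate. If $p<4$, Proposition 2(a) shows that $\lambda_n$ is bounded. By (2.6), $\sum_v d_vu_n(v)^2$ is bounded. Only finitely many defects have degree below any given bound, so pointwise convergence gives $\sup_{V_0}u_n\to0$. The claim follows. ∎

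## 6. The critical power

In this section $p=4$. Then $\omega(S)=\sum_Sd_v^2$ is an integer, and $\mu_S(t)\to\omega(S)/2$ as $t\to\infty$.

We first find small sets $S_n\to\infty$ whose mass curves vary by a fixed amount. A union of $k$ distant such sets has the same frequency threshold and about $k$ times the variation. For large $k$, the resulting mass intervals overlap.

### 6.1 The Green function

Put $e_v=\mathbf 1_{\{v\}}/d_v$, so that $\langle f,e_v\rangle=f(v)$ and $\|e_v\|=d_v^{-1/2}$. By (2.1), $tG_{t^2}(\cdot,w)|_V=A_t^{-1}e_w$. Hence
$$R_t(v,w)=\langle(A_t^{-1}-I)e_w,e_v\rangle .$$
Every solution $u=t^{1/2}U_tf$ satisfies
$$f(v)=\sum_{w\in V_0}tG_{t^2}(v,w)f(w)^3=\frac{f(v)^3}{d_v}+\sum_{w\in V_0}R_t(v,w)f(w)^3\qquad(v\in V_0).\tag{6.1}$$

The operator $A_t$ extends holomorphically to $\operatorname{Re}t>0$. For $|z|<1$ we have $\operatorname{Re}\frac{1+z}{1-z}\ge\frac{1-|z|}{1+|z|}$. Applying this in (2.3) with $z=\pm e^{-t\ell_e}$ gives, on the complexification of $X$,
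$$\operatorname{Re}\langle A_tf,f\rangle\ge\tanh(\operatorname{Re}t/2)\,\|f\|^2 .$$
So $A_t$ is invertible, $R_t(v,w)$ is holomorphic in $t$, and
$$|R_t(v,w)|\le\frac{1+\coth(\operatorname{Re}t/2)}{\sqrt{d_vd_w}} .\tag{6.2}$$
In particular, the functions $t\mapsto R_t(v,w)$ form a normal family on $\operatorname{Re}t>0$.

### 6.2 Strict subadditivity

The map $F_t$ is the gradient of
$$J_t(f)=\tfrac12\langle A_tf,f\rangle-\tfrac14\sum_{V_0}f(v)^4 .$$
Put $j_S(t)=J_t(f_S(t))$. Since $f_S$ is a critical point,
$$4j_S=\langle A_tf_S,f_S\rangle=\sum_{V_0}f_S(v)^4,\qquad \dot j_S=\tfrac12\langle\dot A_tf_S,f_S\rangle .$$
By (2.5), $\partial_t(t^2j_S)=t\mu_S$. By (2.4) and (3.1), $j_S-\omega(S)/4$ decays exponentially. Therefore
$$t^2\Big(j_S(t)-\frac{\omega(S)}4\Big)=-\int_t^\infty s\Big(\mu_S(s)-\frac{\omega(S)}2\Big)\,ds .\tag{6.3}$$

**Lemma 3.** For distinct $v,w\in V_0$ and $t\ge T(\{v,w\})$,
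$$j_{\{v\}}(t)+j_{\{w\}}(t)-j_{\{v,w\}}(t)\ge c\,R_t(v,w)^2 .$$

*Proof.* By (M) and $\|K_t\|\le\kappa/2$, the restriction of $J_t$ to $B_S$ is concave in the variables on $S$ and convex in the variables off $S$. Since $f_S$ is critical, for $f\in B_S$ we have
$$J_t(f)\le j_S\ \text{ if }f=f_S\text{ off }S,\qquad J_t(f)\ge j_S\ \text{ if }f=f_S\text{ on }S.\tag{6.4}$$
On $B_\varnothing$ the Hessian is at least $\kappa/2$, so $J_t(f)\ge\frac\kappa4\|f\|^2$ there.

Let $g$ be $f_{\{v\}}$ with its value at $v$ replaced by $f_{\{v,w\}}(v)$. Let $h$ be $f_{\{w\}}$ with its value at $w$ replaced by $f_{\{v,w\}}(w)$. By (6.4),
$$J_t(g)\le j_{\{v\}},\qquad J_t(h)\le j_{\{w\}} .$$
The pointwise maximum $g\vee h$ lies in $B_{\{v,w\}}$ and agrees with $f_{\{v,w\}}$ at $v$ and $w$. Hence $J_t(g\vee h)\ge j_{\{v,w\}}$.

The pointwise minimum $g\wedge h$ lies in $B_\varnothing$. By (6.1) and positivity of the Green function, its value at $w$ is
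$$f_{\{v\}}(w)\ge(1-\delta)^3R_t(v,w)>0 .$$
Hence $J_t(g\wedge h)\ge cR_t(v,w)^2$.

Finally, $J_t$ is a sum of functions of single coordinates and of the terms $-\operatorname{csch}(t\ell_e)f(x)f(y)$ for edges $e=xy$. The rearrangement inequality, applied on each edge, gives
$$J_t(g\vee h)+J_t(g\wedge h)\le J_t(g)+J_t(h).$$
Combining these inequalities proves the lemma. ∎

### 6.3 Blocks and gluing

**Lemma 4.** Assume $(\mathrm D_4)$. There are sets $S_n\to\infty$ with a common weight $\omega(S_n)=\bar\omega$, and a number $t_1\ge\sup_nT(S_n)$, such that $\mu_{S_n}(t_1)$ converges to some $\nu>0$ with $\nu\ne\bar\omega/2$.

*Proof.* It suffices to find sets $S_n\to\infty$ of bounded weight, and a number $t\ge\sup_nT(S_n)$, such that
$$j_{S_n}(t)-\omega(S_n)/4\not\to0.\tag{6.5}$$
Indeed, (6.3), (3.3) and dominated convergence then give $t_1\ge t$ with $\mu_{S_n}(t_1)-\omega(S_n)/2\not\to0$. A subsequence has the required properties, and $\nu\ge\bar\omega/4$ by (3.3).

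Take distinct pairs $(v_n,w_n)\in V_0\times V_0$ such that $|R_{t_0}(v_n,w_n)|$ is bounded away from zero for some $t_0>0$. If this is possible with $v_n\ne w_n$ for all $n$, make such a choice. Otherwise take $v_n=w_n$ for all $n$.

By (6.2), the degrees of $v_n$ and $w_n$ are bounded by some $D$. For fixed $v$, the function $R_{t_0}(v,\cdot)$ belongs to $X$. So each vertex occurs in only finitely many pairs, that is, $\{v_n,w_n\}\to\infty$.

By Montel's theorem, along a subsequence $R_t(v_n,w_n)\to\rho(t)$, where $\rho$ is holomorphic and $\rho(t_0)\ne0$. The zeros of $\rho$ are isolated. Fix a real $t\ge T_0+\frac12\log D$ with $\rho(t)\ne0$.

*Case 1: $v_n\ne w_n$.* The weight $\omega$ is additive on disjoint sets. By Lemma 3, at least one of the three sequences $\{v_n\}$, $\{w_n\}$, $\{v_n,w_n\}$ satisfies (6.5).

*Case 2: $v_n=w_n$.* No off-diagonal choice was possible for any value of the parameter. Therefore
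$$\sup_{w\in V_0\setminus\{v_n\}}R_t(v_n,w)\to0 .$$
Let $f_n=f_{\{v_n\}}(t)$, a bounded sequence in $X$. Put $s_n=\sup_{V_0\setminus\{v_n\}}f_n\le\delta$.

The Neumann series shows that $A_t^{-1}$ has norm at most $2$ on $\ell^\infty$. In the first sum of (6.1), separate the term $w=v_n$ from the others. This gives $s_n\le o(1)+2s_n^3$. Since $s_n\le\frac14$, it follows that $s_n\to0$. Consequently,
$$4j_{\{v_n\}}(t)=f_n(v_n)^4+o(1).$$
Now apply (6.1) at $v_n$, where $f_n(v_n)\ge1-\delta$. It gives
$$f_n(v_n)^{-2}=d_{v_n}^{-1}+\rho(t)+o(1).$$
Since $\rho(t)\ne0$, we have $f_n(v_n)^4-d_{v_n}^2\not\to0$. This is (6.5). ∎

**Lemma 5.** Let $S_n$, $t_1$ and $\nu$ be as in Lemma 4. If $S\in\mathcal S$ and $T(S)\le t_1$, then $\mu_{S\cup S_n}(t_1)\to\mu_S(t_1)+\nu$.

*Proof.* Note that $T(S\cup S_n)=\max\{T(S),T(S_n)\}\le t_1$. Put $f=f_S(t_1)$ and $g_n=f_{S_n}(t_1)$. The sequence $g_n$ is bounded in $X$, and it tends to zero pointwise by Proposition 2(c). Hence it tends to zero weakly.

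For large $n$, the sets $S$ and $S_n$ are disjoint, so $f+g_n\in B_{S\cup S_n}$ by (3.1). Pointwise,
$$|F_{t_1}(f+g_n)|\le3fg_n(f+g_n).$$
The right side tends to zero in $X$ by dominated convergence. By (3.2),
$$\|f_{S\cup S_n}(t_1)-f-g_n\|\to0 .$$
The mass (2.5) is a bounded quadratic form, and its cross term between $f$ and $g_n$ tends to zero. ∎

### 6.4 Proof of Theorem B for $p=4$

**(a)⇒(b).** Let $0<a<b$ be the two numbers $\nu$ and $\bar\omega/2$ from Lemma 4. Put
$$\mu_0=\max\Big\{b,\ \frac{ab}{b-a}\Big\}.$$
If $\mu>\mu_0$, the interval $(\mu/b,\mu/a)$ has length greater than one and contains an integer $k\ge2$. Thus $\mu$ lies strictly between $k\nu$ and $k\bar\omega/2$.

Apply Lemma 5 repeatedly, choosing $n_1,\dots,n_k$ successively large. We obtain a disjoint union $\Sigma=S_{n_1}\cup\dots\cup S_{n_k}$ with
$$|\mu_\Sigma(t_1)-k\nu|<|\mu-k\nu| .$$
We may also require that $\Sigma$ avoid any given finite set and have arbitrarily large diameter.

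Since $\mu_\Sigma(t)\to k\bar\omega/2$ as $t\to\infty$, the intermediate value theorem gives $t>t_1$ with $\mu_\Sigma(t)=\mu$. Take a sequence of such sets tending to infinity, with increasing diameters, and apply (E).

**(c)⇒(a).** Suppose that $(\mathrm D_4)$ fails. Let $u_n=t_n^{1/2}U_{t_n}f_n$ be an escaping sequence of mass $\mu$, and put $P_n=P(u_n)$. We show that, along a subsequence,
$$2\mu=\omega(P_n)+o(1).\tag{6.6}$$
This forces $2\mu\in\mathbb N$, so (c) fails.

Suppose first that $t_n\to\infty$ along a subsequence. Proposition 2(a) bounds $\omega(P_n)$, and hence $T(P_n)$. So $u_n=u_{P_n}(t_n)$ for large $n$, and (3.3) gives (6.6).

Otherwise, $t_n$ stays in a compact interval $I\subset(0,\infty)$. By (2.6), $f_n$ is bounded in $X$. So $q_n=\mathbf 1_{V_0}f_n^3$ is bounded in $\ell^1$ and tends to zero pointwise.

Since $(\mathrm D_4)$ fails, every locally uniform limit of $R_t(v,w)$ along distinct pairs of defects vanishes for real $t>0$, and hence identically. By normality, the bounded function
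$$N(v,w)=\sup_{t\in I}\big(|R_t(v,w)|+|\dot R_t(v,w)|\big)$$
tends to zero outside finite subsets of $V_0\times V_0$. Splitting off finitely many $w$, we obtain
$$\sup_{v\in V_0}\sum_{w\in V_0}N(v,w)\,q_n(w)\to0.\tag{6.7}$$
We have $A_{t_n}f_n=\sum_wq_n(w)e_w$ and $\partial_t(A_t^{-1})=-A_t^{-1}\dot A_tA_t^{-1}$. Therefore
$$\langle\dot A_{t_n}f_n,f_n\rangle=-\sum_{v,w\in V_0}\dot R_{t_n}(v,w)\,q_n(v)q_n(w)\to0 .$$
By (2.5), $2\mu=\sum_{V_0}f_n(v)^4+o(1)$.

By (6.1) and (6.7), $\sup_{V_0}|\psi_v(f_n(v))|\to0$. Facts (Z) and (M) then give $\sup_{V_0}|f_n-\phi_{P_n}|\to0$. The weight $\omega(P_n)\le3\|f_n\|^2$ is bounded. Thus
$$\sum_{P_n}f_n^4=\omega(P_n)+o(1),\qquad \sum_{V_0\setminus P_n}f_n^4\le o(1)\,\|f_n\|^2 .$$
This proves (6.6) and completes the proof of Theorem B. ∎

### 6.5 Proof of Corollary C

We verify $(\mathrm D_4)$ in each case. In (i) and (ii), let $D$ be the maximal degree of $\mathcal G$.

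**(i)** Fix $v\in V_0$ and a translate $w\ne v$. Then $R_t(v,w)=tG_{t^2}(v,w)>0$. All translates of the pair $(v,w)$ give the same value.

For the other two cases we use the Cauchy–Schwarz identity
$$\gamma_t(v):=\frac1{tG_{t^2}(v,v)}=\min\{\langle A_tf,f\rangle:\ f(v)=1\}.$$
It suffices to find $t,c'>0$ such that $\gamma_t(v)\ge d_v+c'$ for infinitely many defects of bounded degree.

**(ii)** Take a path from a vertex to its translate by the first generator of $\mathbb Z^n$. The union of its forward translates contains a ray. The translates of this ray by multiples of a large multiple of the second generator are disjoint. There are finitely many orbits of vertices, so for some $L$, every vertex has $D+1$ disjoint rays starting within distance $L$.

Let $f$ be the minimizer defining $\gamma_t(v)$, and put $h=U_tf$. If $\gamma_t(v)\le D+1$, then $\|h'\|_2^2\le(D+1)t$. So $|h-1|\le\sqrt{L(D+1)t}$ within distance $L$ of $v$.

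A ray starting at $x$ contributes at least $h(x)^2$ to $\gamma_t(v)=b_t(h)/t$, because $(h')^2+t^2h^2\ge-t(h^2)'$. Hence $\gamma_t(v)\ge D+\frac12$ for all $v$, once $t$ is small.

**(iii)** Take $t=2$ and $\tau=\tanh1>\frac12$. Let $v$ be one of the given defects. Each neighbour $w$ of $v$ lies on at least two edges not incident to $v$. By (2.3), the edges not incident to $v$ therefore contribute at least $2\tau\sum_{w\sim v}f(w)^2$ to $\langle A_2f,f\rangle$.

For a bounded edge $e=vw$, put $s=2\ell_e$. Then
$$\min_y\big[(1+y^2)\coth s-2y\operatorname{csch}s+2\tau y^2\big]=1+\frac{(2\tau-1)(\coth s-1)}{\coth s+2\tau}.$$
Each half-line at $v$ contributes $1$. The graph is connected and has more than one vertex, so $v$ has a bounded edge. By hypothesis its length is uniformly bounded. Thus $\gamma_2(v)\ge d_v+c'$ with $c'>0$ independent of $v$. ∎

Condition $(\mathrm D_4)$ can fail for infinite defect sets of bounded degree. On the line, $R_t(v,v)=0$ and $R_t(v,w)=\frac12e^{-t|v-w|}$ for $v\ne w$. There the condition fails exactly when the gaps between the defects tend to infinity.

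## 7. Proof of Theorem D

Put $\Lambda=T(V_0)^2$. Consider small masses if $p>4$ and large masses if $p<4$. By Proposition 2 and Theorem A(i), each such mass carries exactly $2^{\#V_0}-1$ solutions with $\lambda\ge\Lambda$.

The count is therefore exact if and only if the masses of the solutions with $\lambda<\Lambda$ are bounded away from zero when $p>4$, or bounded above when $p<4$. We show that these masses are comparable to the values of $M$. Below, $\asymp$ denotes comparison with constants depending only on $p$, $\mathcal G$ and $V_0$.

**A Harnack inequality.** Let $0\le h\in H^1$ satisfy $(H+\lambda)h\ge0$ weakly, with $\lambda\le\Lambda$. Then also $(H+\Lambda)h\ge0$. The difference
$$h-h(y)\,G_\Lambda(\cdot,y)/G_\Lambda(y,y)$$
vanishes at $y$. Testing with its negative part shows that it is nonnegative. In particular, $h>0$ unless $h\equiv0$, and $h(v)\asymp h(o)$ for $v\in V_0$.

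**Masses for $-\lambda_0<\lambda\le\Lambda$.** Apply the Harnack inequality to a solution $u$, and to $G_\lambda(x,\cdot)$ for each $x\in\mathcal G$. Uniformly in $x$ and $\lambda$,
$$u(x)=\sum_{v\in V_0}G_\lambda(x,v)u(v)^{p-1}\asymp u(o)^{p-1}G_\lambda(x,o).\tag{7.1}$$
Taking $x=o$ gives $u(o)^{p-2}\asymp G_\lambda(o,o)^{-1}$. Hence $\|u\|_2^2\asymp M(\lambda)$.

A solution exists for every such $\lambda$. Indeed, the weakly continuous functional $\sum_{V_0}|h(v)|^p$ attains its maximum on $\{\|h'\|_2^2+\lambda\|h\|_2^2\le1\}$. A suitable multiple of the absolute value of a maximizer solves (1.1).

**The endpoint.** By Lemma 1, the only remaining case is a solution $u$ with $\lambda=-\lambda_0$. In this case $\lambda_0$ is not an eigenvalue of $H$. Otherwise there would be a positive eigenfunction $\varphi$, and testing (1.1) with it would give $\sum_{V_0}u(v)^{p-1}\varphi(v)=0$.

The spectral theorem now gives
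$$\sum_{v\in V_0}G_{-\lambda_0+s}(\cdot,v)\,u(v)^{p-1}=u-s(H-\lambda_0+s)^{-1}u\longrightarrow u\quad\text{in }H^1\text{ as }s\downarrow0 .$$
Apply the comparison in (7.1) to the left side, both at $o$ and in $L^2$. It follows that $\|u\|_2^2\asymp M(-\lambda_0+s)$ for all small $s$.

The function $M$ is continuous and positive on $(-\lambda_0,\Lambda]$. So only its behaviour as $\lambda\downarrow-\lambda_0$ matters, and the theorem follows. ∎

**Examples.** On a compact graph, $G_\lambda(\cdot,o)=(\lambda|\mathcal G|)^{-1}+O(1)$, so $M(\lambda)\asymp\lambda^{2\alpha}$ as $\lambda\downarrow0$. The count is exact for $p<4$ and is not exact for $p>4$.

On $\mathcal G^n$, the Fourier representation used in [HJT, Appendix B] gives, for $0<\lambda\le1$,
$$G_\lambda(o,o)\asymp\int_{[-\pi,\pi]^n}\frac{d\xi}{\lambda+|\xi|^2},\qquad\|G_\lambda(\cdot,o)\|_2^2\asymp\int_{[-\pi,\pi]^n}\frac{d\xi}{(\lambda+|\xi|^2)^2}.$$
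As $\lambda\downarrow0$, we get $M\asymp\lambda^{\beta/2}$ for $n=1$, $M\to\infty$ for $n=2,3,4$, and $M\asymp1$ for $n\ge5$. Thus, for $2<p<4$ and any finite $V_0$, the count at large mass is exact on $\mathcal G^n$ if and only if $n=1$ or $n\ge5$. The grids with $n\ge5$ violate the volume hypothesis of [HJT].
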